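\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{{\Gamma_n}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\CM}{\mathcal Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ct}{{\rm ct}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\odd}{{\rm odd}}
\newcommand{\even}{{\rm even}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

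\title[Odd cohomology of Calogero-Moser spaces]
{Jucys-Murphy elements and the odd cohomology of Calogero-Moser spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnaf\'e and Rouquier conjectured that the Calogero-Moser space of a
complex reflection group has no odd cohomology, and that its even
cohomology is the associated graded of a certain subalgebra of the
class algebra. We disprove this conjecture and its equivariant version.
For the wreath products $G(\ell,1,n)$ we fix a rational parameter which
is nonzero on the transpositions, and let $n$ grow. Either all the
spaces are smooth, and the conjecture is known, or the conjecture fails
for every large $n$. In particular it fails for the Weyl groups of
types $B_n$ and $D_n$ with equal parameters and large $n$. The proof
treats all $n$ at once. It compares the part of the Fock space which is
seen by the Jucys-Murphy elements with the part which survives in
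cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite complex reflection group and $c$ a class function on
its reflections. The Calogero-Moser space $\CM_c$ is the spectrum of the
center of the rational Cherednik algebra of $(W,c)$ at $t=0$. When
$\CM_c$ is smooth, Etingof and Ginzburg \cite{EG} identified its
cohomology ring with the associated graded of the class algebra of $W$,
filtered by the codimension of fixed spaces. However, $\CM_c$ is singular
for most groups, and also for most Weyl groups with equal parameters. In
the singular case the irreducible characters of $W$ are grouped into
Calogero-Moser families \cite{Go1}, which are closely related to the
families of Lusztig \cite{GM}.

Bonnaf\'e and Rouquier \cite[Conjectures COH and ECOH]{BR} proposed an
extension of the theorem of Etingof and Ginzburg to all $W$ and $c$. It
asserts that the odd cohomology of $\CM_c$ vanishes, and that the even
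cohomology is obtained by replacing the class algebra with the span of
the idempotents of the families (cf. Conjecture~\ref{conj}). The
equivariant version was proved for smooth $\CM_c$ by Bonnaf\'e and Shan
\cite{BS}. The only other cases known to us are $c=0$ and the groups of
rank one \cite{BR}.

In this paper we show that the conjecture is false. Let $\G$ be cyclic
of order $\ell$ and let $\Gn=\G^n\rtimes S_n=G(\ell,1,n)$. Fix a rational
parameter which is nonzero on the transpositions. We prove that the
conjecture holds for infinitely many $n$ only if the Calogero-Moser
spaces of all the $\Gn$ are smooth. Otherwise the odd cohomology is
eventually much larger than the total cohomology predicted by the
conjecture. For the Weyl group of type $B_n$ with equal parameters, for
instance, the prediction is at most $\exp((2\sqrt2\pi/3+o(1))\sqrt n)$,
whereas
$$
\dim H^{\odd}(\CM_c)\ge \exp\big((2\pi/\sqrt3-o(1))\sqrt n\big).
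$$

Our count of the families is related to the work of Wang \cite{Wa} on the class algebras of
wreath products. There the class algebras of all the $\Gn$ are assembled
into a Fock space, on which the power sums of the Jucys-Murphy (JM)
elements act as operators quadratic in free fermions (cf. \cite{LT} for
the symmetric groups). The subalgebra in the conjecture is generated by
such power sums. At a singular parameter they cannot tell certain species
of fermions apart, and $k$ merged species have as many states as
$2k/(k+1)$ free bosons. The cohomology also becomes smaller at a singular
parameter, but it loses less than this. The discrepancy appears only in
large rank, and it becomes visible when all $n$ are studied together.

Our geometric tools are due to others. The passage from Calogero-Moser
spaces to partial resolutions by hyperk\"ahler rotation was used by
Gordon \cite{Go2}, and the relation of partial resolutions to branching
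rules is due to Nakajima \cite{N2, N3}. The closest earlier computations
are those of the Euler numbers of the Hilbert schemes of points on simple
singularities by Gyenge, N\'emethi and Szendr\H{o}i \cite{GNS} and by
Nakajima \cite{N4}. We use the stratification of \cite{N3, N4}, but keep
track of weights. What is new is the comparison between the resulting
series and the Euler numbers.

The paper is organized as follows. In Section~\ref{sec:cm} we state the
conjecture and fix the notation for wreath products. In
Section~\ref{sec:jm} we use the JM elements to bound the number of
families, which is the Euler number of $\CM_c$, from above (cf.
Proposition~\ref{prop:families}).

In Section~\ref{sec:coh} we compute the cohomology of $\CM_c$ in the
middle degree $2n$ for all rational parameters (cf.
Theorem~\ref{th:top}). This is enough to refute the conjecture unless the
parameter lies on exactly one wall, as it does in type $B$. For these
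parameters we compute the weight polynomial of a projective variety with
the same cohomology as $\CM_c$ (cf. Theorem~\ref{th:wall}).

In Section~\ref{sec:app} we compare the growth rates and obtain the main
result, Theorem~\ref{th:main}. We deduce counterexamples for the groups
$G(\ell,e,n)$, including the Weyl groups of type $D$, and give a
numerical counterexample of rank $28$. We make no claim about the
exceptional groups, and we have not determined the smallest rank in which
the conjecture fails.

\section{Calogero-Moser spaces and wreath products}
\label{sec:cm}

\subsection{The conjecture of Bonnaf\'e and Rouquier}

Cohomology is taken with complex coefficients. Let $W\subset GL(V)$ be a
complex reflection group. The center $\C[\CM_c]$ of the Cherednik algebra
has a central character on the baby Verma module of each irreducible
character of $W$. This defines an algebra homomorphism
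$$
\Omega^c:\C[\CM_c]\longrightarrow Z(\C W).
$$
Two irreducible characters lie in the same {\em family} if these central
characters agree. Thus $\dim\im\Omega^c$ is the number of families. The
variety $\CM_c$ carries a $\C^\times$-action, whose fixed points are in
bijection with the families \cite{Go1, BR}.

Filter $\C W$ by placing $w$ in degree ${\rm codim}\,V^w$, and give
$\im\Omega^c$ the induced filtration.

\begin{conjecture}[\cite{BR}] \label{conj}
For all $W$ and $c$:
\begin{enumerate}
\item[{\rm (COH)}] $H^{\odd}(\CM_c)=0$, and
$H^{\even}(\CM_c)\cong\gr(\im\Omega^c)$ as graded algebras.
\item[{\rm (ECOH)}] $H^{\odd}_{\C^\times}(\CM_c)=0$, and
$H^{\even}_{\C^\times}(\CM_c)\cong{\rm Rees}(\im\Omega^c)$ as graded
$\C[\hbar]$-algebras.
\end{enumerate}
\end{conjecture}

\begin{lemma} \label{lem:euler}
We have
$$
\dim H^{\even}(\CM_c)-\dim H^{\odd}(\CM_c)=\dim\im\Omega^c .
$$
If $H^{\odd}(\CM_c)\neq0$, then both assertions of {\rm (COH)} are false,
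and {\rm (ECOH)} is false.
\end{lemma}

\begin{proof}
The Euler number of a complex variety with a $\C^\times$-action equals
that of its fixed locus. This gives the formula and the claim about
(COH). Under (ECOH) the equivariant cohomology is even and has no
$\hbar$-torsion. The Gysin sequence then gives $H^{\odd}(\CM_c)=0$.
\end{proof}

\subsection{Parameters for the wreath product $\Gn$}

From now on $\G$ is cyclic of order $\ell\ge2$, and $\Gn$ acts on $\C^n$.
For $\alpha\in\C\G$ we write $\alpha^{(j)}$ for the copy of $\alpha$ in
the $j$-th factor of $\G^n$. The JM elements of $\Gn$ are \cite{Pu, Wa}
$$
\xi_j=\sum_{i<j}\ \sum_{g\in\G} g^{(i)}(g^{-1})^{(j)}\,(i,j),
\qquad j=1,\ldots,n.
$$
The reflections of $\Gn$ are the summands of the $\xi_j$, which form the
class of the transpositions, and the elements $g^{(j)}$ with $g\ne1$.

We normalize $c$ so that $\Omega^c$ sends the Euler element to
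$\sum_r c(r)\,r$, summed over the reflections. We always assume that $c$
is nonzero on the transpositions. Rescaling $c$ does not change $\CM_c$,
so we may write
$$
\sum_r c(r)\,r=\sum_{j=1}^n(\xi_j+\alpha^{(j)}),\qquad
\alpha\in\C\G .
$$
Let $\ell s_1,\ldots,\ell s_\ell$ be the scalars by which $\alpha$ acts on
the $\ell$ characters of $\G$. We call $c$ {\em rational} if all $s_i$ are
in $\Q$, and we assume this throughout. The vector $s=(s_i)$ determines a
parameter for every $n$. We denote the corresponding Calogero-Moser space
by $\CM_n$, and the number of its families by $f_n$.

Divide $s_1,\ldots,s_\ell$ into congruence classes modulo $\Z$. We denote
the sizes of the classes by $k_1,\ldots,k_b$, and put
\begin{equation} \label{eq:gamma}
\gamma=\sum_{a=1}^b\frac{2k_a}{k_a+1}
=\ell-\sum_{a=1}^b\frac{k_a(k_a-1)}{k_a+1}.
\end{equation}
If $b=\ell$, then $\CM_n$ is smooth for all $n$ \cite{EG, Go2}. The Weyl
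group of type $B_n$ with equal parameters has $\ell=2$ and
$s=(\frac12,-\frac12)$, so that $b=1$.

\subsection{The character of the Fock space}

A conjugacy class of $\Gn$ is given by a $\G$-tuple of partitions of total
size $n$, recording the lengths of the cycles with each cycle product. The
fixed space of an element has one dimension for each cycle with trivial
cycle product. Let $R_n(u)$ be the sum of $u^{\dim V^w}$ over
representatives $w$ of the conjugacy classes, and put $R_n=0$ for $n<0$.
With $\varphi(z)=\prod_{m\ge1}(1-z^m)$ we have
\begin{equation} \label{eq:fock}
R(u,z):=\sum_{n\ge0}R_n(u)z^n
=\frac1{\varphi(z)^{\ell-1}}\prod_{m\ge1}\frac1{1-uz^m}.
\end{equation}
This is the bigraded character of the Fock space
$\bigoplus_n\gr\,Z(\C\Gn)$. By \cite[Theorem~1.8]{EG}, a smooth
Calogero-Moser space of $\Gn$ has only even cohomology, and
$\dim H^{2i}$ is the coefficient of $u^{n-i}$ in $R_n(u)$.

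\section{The Jucys-Murphy elements and the families}
\label{sec:jm}

\subsection{The families of $\Gn$}

The irreducible characters of $\Gn$ are labeled by the $\ell$-tuples of
partitions $\la=(\la^1,\ldots,\la^\ell)$ of total size $n$. Symmetric
polynomials in the commuting elements $\xi_j+\alpha^{(j)}$ are central
\cite{Wa}. They act on the representation $\la$ by evaluation at $\ell$
times the multiset
\begin{equation} \label{eq:contents}
\{\,s_i+\ct(\square)\ :\ 1\le i\le\ell,\ \square\in\la^i\,\},
\end{equation}
where $\ct(\square)$ is the column index minus the row index \cite{Pu}.

\begin{theorem}[Gordon, Martino; cf. \cite{Go2, GM, Ma2}] \label{th:martino}
Two irreducible characters of $\Gn$ lie in the same family if and only if
their multisets \eqref{eq:contents} coincide.
\end{theorem}

Equivalently, $\im\Omega^c$ is generated by the power sums
$\sum_j(\xi_j+\alpha^{(j)})^m$, $m\ge1$.

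\subsection{Occupation numbers of free fermions}

The generating function $\sum_j\exp\hbar(\xi_j+\alpha^{(j)})$ of these
power sums is the operator $\mathfrak O_\hbar(e^{\hbar\alpha})$ of
\cite{Wa}, which is quadratic in $\ell$ species of free fermions. We need
this fact only at the level of eigenvalues.

For a partition $\pi$ and $x\in\Z+\frac12$, let $\nu_\pi(x)=1$ if
$x=\pi_i-i+\frac12$ for some $i\ge1$, and $\nu_\pi(x)=0$ otherwise.
Telescoping along each row gives
\begin{equation} \label{eq:fermion}
(q^{1/2}-q^{-1/2})\sum_{\square\in\pi}q^{\ct(\square)}
=\sum_x\big(\nu_\pi(x)-\nu_\emptyset(x)\big)q^x .
\end{equation}
Choose a representative $\sigma_a$ in the $a$-th congruence class of the
$s_i$. The {\em total occupation number} of this class is
$$
N_a^\la(x)=\sum_{i:\,s_i\in\sigma_a+\Z}\nu_{\la^i}(x-s_i+\sigma_a).
$$
It takes values in $\{0,\ldots,k_a\}$, and it equals $k_a$ for $x\ll0$ and
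$0$ for $x\gg0$. By \eqref{eq:fermion},
\begin{equation} \label{eq:total}
(q^{1/2}-q^{-1/2})\sum_{i:\,s_i\in\sigma_a+\Z}\ \sum_{\square\in\la^i}
q^{s_i-\sigma_a+\ct(\square)}
=\sum_x\big(N_a^\la(x)-N_a^\emptyset(x)\big)q^x .
\end{equation}
So the functions $N_1^\la,\ldots,N_b^\la$ determine the multiset
\eqref{eq:contents}, and hence the family of $\la$. The JM elements do not
record which species within a class occupies a given position.

\begin{proposition} \label{prop:families}
We have
$\displaystyle\limsup_{n\to\infty}\frac{\log f_n}{\sqrt n}
\le\pi\sqrt{2\gamma/3}$.
\end{proposition}

\begin{proof}
Define the energy
$$
E(\la)=\sum_a\Big(\sum_{x>0}x\,N_a^\la(x)
+\sum_{x<0}|x|\,\big(k_a-N_a^\la(x)\big)\Big).
$$
Differentiating \eqref{eq:total} at $q=1$ gives $E(\la)=n+E(\emptyset)$.
Thus $f_n$ is at most the number of tuples of functions
$N_a:\Z+\frac12\to\{0,\ldots,k_a\}$ of energy $n+E(\emptyset)$. For
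$\tau>0$ it follows that
$$
f_n\,e^{-\tau(n+E(\emptyset))}\le
\prod_a\ \prod_{x>0}
\left(\frac{1-e^{-(k_a+1)x\tau}}{1-e^{-x\tau}}\right)^2 .
$$
As $\tau\to0$, we have
$-\sum_{x>0}\log(1-e^{-x\tau})\sim\zeta(2)/\tau$. Hence the logarithm of
the right-hand side is asymptotic to $\gamma\zeta(2)/\tau$. Now take
$\tau=\sqrt{\gamma\zeta(2)/n}$.
\end{proof}

\begin{remark}
For $s=0$ the tuples counted here are the generalized Frobenius partitions
of Andrews \cite{An1} with at most $\ell$ repetitions.
\end{remark}

\section{The cohomology of $\CM_n$ and the basic representation}
\label{sec:coh}

\subsection{Quiver varieties}

Consider the cyclic quiver with vertex set $I=\Z/\ell\Z$. We identify
$\Z^I$ with the root lattice of $\widehat{\mathfrak{sl}}_\ell$, with simple
roots $\ep_i$, imaginary root $\delta=\sum_i\ep_i$ and invariant form
$(\ ,\ )$. Let $\Lambda_0$ be the basic fundamental weight, and put
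$$
d(v)=v_0-\tfrac12(v,v),\qquad v\in\Z^I .
$$
By the Frenkel-Kac construction, the weight $\Lambda_0-v$ of the basic
representation has multiplicity
\begin{equation} \label{eq:FK}
[z^{d(v)}]\ \varphi(z)^{1-\ell},
\end{equation}
where $[z^d]$ denotes the coefficient of $z^d$. If $d(v)\ge0$, this weight
is conjugate to $\Lambda_0-d(v)\delta$ under the affine Weyl group
\cite[Chapter~12]{Kac}.

Add a vertex $\infty$, joined to $0$ by one edge. A {\em framed module} of
dimension $v$ is a module over a (deformed) preprojective algebra of the
enlarged quiver, with dimension $v$ on $I$ and dimension $1$ at $\infty$.
Extend $\theta\in\Q^I$ by $\theta_\infty=-\theta\cdot v$. We use three
varieties:
\begin{itemize}
\item $\X_\theta(v)$, the affine variety of semisimple framed modules over
the preprojective algebra deformed by $\theta$;
\item $\M_\theta(v)$, the moduli space of $\theta$-semistable framed
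modules over the undeformed algebra, where semistable means that $\theta$
is nonnegative on submodules \cite{Ki};
\item $L_\theta(v)$, the fiber of the projective morphism
$\M_\theta(v)\to\M_0(v)$ over the origin, which parametrizes the nilpotent
modules.
\end{itemize}
When all $\theta_i>0$ for $i\in I$, we write $\M(v)$ and $L(v)$. Their
points are the framed modules generated at $\infty$. We denote by $S_j$
the one-dimensional module at $j\in I$.

We shall use the following known facts.

\medskip\noindent
({\bf Q1}) We have $\CM_n\cong\X_\theta(n\delta)$, where
$\theta\cdot\delta=1$ and $\theta_i=s_i-s_{i+1}$ for $0<i<\ell$
\cite{EG, Ma1, Go2}. Other conventions renumber the $s_i$ or change their
sign, which affects nothing below.

\medskip\noindent
({\bf Q2}) If $\theta_i\neq0$ and $r_i$ is the $i$-th simple reflection,
then $\X_\theta(v)\cong\X_{r_i\theta}(v')$, where
$\Lambda_0-v'=r_i(\Lambda_0-v)$ \cite{Maf}.

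\medskip\noindent
({\bf Q3}) The spaces $\X_\theta(v)$ and $\M_\theta(v)$ are homeomorphic,
and restriction gives $H^*(\M_\theta(v))\cong H^*(L_\theta(v))$. No
smoothness is needed here. Both spaces are quotients of fibers of the
hyperk\"ahler moment map by the same compact group, and the two fibers
differ by a rotation \cite{Ki, N1, Go2}. The isomorphism holds because the
scaling action contracts $\M_0(v)$ to the origin.

\medskip\noindent
({\bf Q4}) The variety $\M(v)$ is nonempty if and only if $d(v)\ge0$. It
is then smooth of dimension $2d(v)$, and $L(v)$ has pure dimension $d(v)$
\cite{N1, N2}. The diffeomorphism type of $\M_\theta(v)$ is the same for
all generic $\theta$ \cite{N1}. By (Q1)--(Q3), $L(v)$ therefore has the
Betti numbers of a smooth Calogero-Moser space of $\G_{d(v)}$.

\medskip\noindent
({\bf Q5}) The irreducible components of all the $L(v)$ form the crystal
of the basic representation. A component of $L(v)$ has weight
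$\Lambda_0-v$, and its statistic $\varepsilon_j$ is the generic value of
$\dim\Hom(S_j,M)$ on it \cite{Sa}.

\medskip\noindent
({\bf Q6}) The locus in $L(v)$ where $\dim\Hom(S_j,M)=r$ is a Grassmann
bundle over the locus in $L(v-r\ep_j)$ where $\Hom(S_j,M)=0$. The fiber is
the Grassmannian of $r$-planes in a space of dimension
$(\Lambda_0-v+r\ep_j,\ep_j)$ \cite[Proposition~4.5]{N2}.

\subsection{A projective model for $\CM_n$}

Let $\theta$ be as in (Q1). Since $\theta\cdot\delta>0$, a finite sequence
of reflections at vertices with negative coordinate makes $\theta$
dominant. Let $w$ be their product. The positive roots which $w$ makes
negative are exactly those on which $\theta$ is negative. Put
$$
\vartheta=w\theta,\qquad J=\{j\in I:\vartheta_j=0\},\qquad \mu=w\Lambda_0,
$$
and define $v_n$ by $\Lambda_0-v_n=\mu-n\delta$. Note that $\vartheta$, $J$
and $\mu$ do not depend on $n$. By (Q1)--(Q3),
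\begin{equation} \label{eq:model}
H^*(\CM_n)\cong H^*(L_\vartheta(v_n)).
\end{equation}

The roots annihilated by $\theta$ form a system of type
$A_{k_1-1}\times\cdots\times A_{k_b-1}$. The element $w$ maps it onto the
root system $\Phi_J$ generated by the $\ep_j$, $j\in J$. Hence
$|J|=\ell-b$. For $j\in J$ the root $w^{-1}\ep_j$ is annihilated by
$\theta$, so it is positive by the above description of $w$. This gives
\begin{equation} \label{eq:dominant}
(\mu,\ep_j)=(\Lambda_0,w^{-1}\ep_j)\ge0,\qquad j\in J.
\end{equation}
Since $d(v)=\frac12\big((\Lambda_0,\Lambda_0)-(\Lambda_0-v,\Lambda_0-v)\big)$,
we also have
\begin{equation} \label{eq:dim}
d(v_n-\beta)=n-(\mu,\beta)-\tfrac12(\beta,\beta),\qquad\beta\in\Z^J .
\end{equation}

Let $L^J(v)\subset L(v)$ be the open subset where $\Hom(S_j,M)=0$ for all
$j\in J$.

\begin{lemma} \label{lem:strata}
The morphisms $M\mapsto M\oplus\bigoplus_jS_j^{\oplus\beta_j}$ define a
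bijection
$$
\bigsqcup_{\beta\in\Z_{\ge0}^J}L^J(v_n-\beta)\longrightarrow
L_\vartheta(v_n).
$$
\end{lemma}

\begin{proof}
A point of $L_\vartheta(v_n)$ is a direct sum of nilpotent
$\vartheta$-stable modules, exactly one of which is nonzero at $\infty$.
The other summands have $\vartheta\cdot\dim=0$, so they are supported on
$J$. A stable module supported on $J$ is simple. Being nilpotent, it is
one of the $S_j$.

Let $M$ be the remaining summand. On a submodule containing the vertex
$\infty$, the value of $\vartheta$ is at most $0$. On any other submodule
it is at least $0$, with equality exactly when the submodule is supported
on $J$. So $M$ is stable if and only if it is generated at $\infty$ and
has no nonzero submodule supported on $J$. For nilpotent $M$ this means
that $M\in L^J(\dim M)$.
\end{proof}

\subsection{The cohomology in degree $2n$}

Let $\rho$ be the half sum of the positive roots of $\Phi_J$. The next
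result combines (Q5) with the Weyl character formula (cf. \cite{N3} for
the relation to branching).

\begin{theorem} \label{th:top}
We have
$$
\dim H^{2n}(\CM_n)=[z^n]\ \frac1{\varphi(z)^{\ell-1}}
\prod_{\beta\in\Phi_J^+}\big(1-z^{(\mu+\rho,\beta)}\big).
$$
\end{theorem}

\begin{proof}
The form $(\ ,\ )$ is positive definite on $\Z^J$. By \eqref{eq:dominant}
and \eqref{eq:dim}, the pieces with $\beta\ne0$ in Lemma~\ref{lem:strata}
have dimension less than $n$. The piece $L^J(v_n)$ is empty or has pure
dimension $n$. So $L_\vartheta(v_n)$ is a projective variety of dimension
at most $n$, and $\dim H^{2n}(L_\vartheta(v_n))$ is the number of
irreducible components of $L^J(v_n)$.

By (Q5), this is the number of elements of the crystal of weight
$\mu-n\delta$ with $\varepsilon_j=0$ for all $j\in J$. It is the dimension
of the space of vectors of this weight which are highest for the
subalgebra with root system $\Phi_J$. By the Weyl character formula it
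equals
$$
\sum_{y\in W(\Phi_J)}{\rm sgn}(y)\,
{\rm mult}(\mu-n\delta+\rho-y\rho).
$$
For $\beta=\rho-y\rho$ we have $\frac12(\beta,\beta)=(\rho,\beta)$. Thus
\eqref{eq:FK} and \eqref{eq:dim} turn the sum into
$$
[z^n]\ \varphi(z)^{1-\ell}\sum_y{\rm sgn}(y)\,z^{(\mu+\rho,\,\rho-y\rho)} .
$$
The Weyl denominator formula and \eqref{eq:model} finish the proof.
\end{proof}

\begin{remark} \label{rem:zero}
For $s=0$ we have $w=1$ and $J=I\setminus\{0\}$. There are $\ell-m$
positive roots of height $m\le\ell$, and the series becomes
$$
\prod_{m\ge2}(1-z^m)^{1-\min(m,\ell)} .
$$
This is the vacuum character of the $\mathcal W$-algebra of
$\mathfrak{sl}_\ell$.
\end{remark}

\subsection{The weight polynomial on a single wall}

For a complex variety $Y$, let
$$
P(Y;t)=\sum_{i,m}(-1)^i\dim\gr^W_mH^i_c(Y)\ t^{m/2}
$$
be its weight polynomial. It is additive on partitions into locally closed
subsets, and it is unchanged by bijective morphisms. For a Grassmann
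bundle it is multiplied by the Gaussian binomial coefficient of the fiber.
If $Y$ is projective, then the absolute values of the coefficients of
$P(Y;t)$ add up to at most $\dim H^*(Y)$.

The cohomology of $L(v)$ is pure, since it is the cohomology both of a
projective variety and of the smooth variety $\M(v)$. So (Q4) gives
\begin{equation} \label{eq:smooth}
u^{d(v)}P(L(v);u^{-1})=R_{d(v)}(u).
\end{equation}

Assume now that $J=\{j\}$, that is, $b=\ell-1$. Put $h=(\mu,\ep_j)\ge0$.
Define $A_i(u)\in\Z[u]$ by the unitriangular system
\begin{equation} \label{eq:bailey}
\sum_{i=0}^mA_i(u)\qb{h+2m}{m-i}_u=u^{m(m+h)},\qquad m\ge0,
\end{equation}
and put $C(u,z)=\sum_{i\ge0}A_i(u)z^{i(i+h)}$.

\begin{theorem} \label{th:wall}
Let $b=\ell-1$. Then
$$
u^nP(L_\vartheta(v_n);u^{-1})=[z^n]\ C(u,z)R(u,z).
$$
In particular, for $0\le u\le1$ we have
$\dim H^*(\CM_n)\ge\big|[z^n]\,C(u,z)R(u,z)\big|$.
\end{theorem}

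\begin{proof}
By \eqref{eq:dim}, $d_m:=d(v_n-m\ep_j)=n-m(m+h)$. Put
$$
a_m=u^{d_m}P(L^J(v_n-m\ep_j);u^{-1}).
$$
Stratify $L(v_n-i\ep_j)$ by the value $m-i$ of $\dim\Hom(S_j,M)$. By (Q6),
this stratum is a Grassmann bundle over $L^J(v_n-m\ep_j)$, with fiber
${\rm Gr}(m-i,h+2m)$. The fiber has dimension $(m-i)(h+m+i)=d_i-d_m$.
Gaussian binomial coefficients are palindromic, so \eqref{eq:smooth} gives
$$
R_{d_i}(u)=\sum_{m\ge i}a_m\qb{h+2m}{m-i}_u .
$$
Multiply by $A_i(u)$ and sum over $i$. Using \eqref{eq:bailey} and then
Lemma~\ref{lem:strata}, we obtain
$$
\sum_iA_i(u)R_{d_i}(u)=\sum_mu^{m(m+h)}a_m
=u^nP(L_\vartheta(v_n);u^{-1}).
$$
The left-hand side is $[z^n]\,C(u,z)R(u,z)$. It is a polynomial in $u$, so
on $[0,1]$ it is bounded by the sum of the absolute values of its
coefficients. The inequality now follows from \eqref{eq:model}.
\end{proof}

\begin{lemma} \label{lem:radius}
For $0<u<1$, the series $C(u,z)$ in $z$ has constant term $1$ and radius
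of convergence at least $u^{-1/3}$.
\end{lemma}

\begin{proof}
Write $(u)_m=(1-u)\cdots(1-u^m)$. The system \eqref{eq:bailey} says that
the $A_i$ are part of a Bailey pair relative to $u^h$. We have $A_0=1$.
For $i\ge1$, the inversion formula for Bailey pairs \cite{An2} reads
$$
A_i(u)=(1-u^{h+2i})\sum_{m=0}^i(-1)^{i-m}u^{\binom{i-m}2+m(m+h)}
\frac{(u)_{h+i+m-1}}{(u)_{i-m}\,(u)_{h+2m}} .
$$
Each $(u)_m$ lies between $\varphi(u)$ and $1$. Moreover
$\frac12(i-m)^2+m^2\ge\frac13i^2$. Hence
$|A_i(u)|\le(i+1)\varphi(u)^{-2}u^{i^2/3-i/2}$, and the lemma follows.
\end{proof}

\begin{remark}
For $h=0$ one finds $A_0,\ldots,A_3=1,\ -1,\ -u^2,\ u^2+u^4$, and for
$h=1$ one finds $A_1=-1-u$. These two Bailey pairs occur in the list of
Slater \cite{Sl}. The Weyl group of type $B_2$ with equal parameters has
$h=1$, and Theorem~\ref{th:wall} gives $R_2-(1+u)R_0=1+u+u^2$. This agrees
with the three families of this group.
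\end{remark}

\section{Applications: counterexamples to the conjecture}
\label{sec:app}

\subsection{Growth of coefficients}

Theorems~\ref{th:top} and \ref{th:wall} both involve the product of
$R(u,z)$ with a series which converges beyond the unit circle. Such a
factor cannot lower the growth rate of the coefficients.

\begin{lemma} \label{lem:growth}
Let $0\le u<1$, with $u>0$ if $\ell=2$. Let $C(z)$ be a nonzero real power
series with radius of convergence greater than $1$, and let
$t_n=[z^n]\,C(z)R(u,z)$. Then
$$
\liminf_{n\to\infty}\frac{\log|t_n|}{\sqrt n}\ge2\sqrt K,\qquad
K=(\ell-1)\zeta(2)+\Li(u).
$$
\end{lemma}

\begin{proof}
Write $C(z)=(1-z)^rC_1(z)$ with $C_1(1)\ne0$. We may assume that
$C_1(1)>0$. Let $p(m)$ be the partition function. The
Hardy-Ramanujan-Rademacher formula gives
$$
[z^m]\ (1-z)^r/\varphi(z)\sim(\pi/\sqrt{6m})^r\,p(m).
$$
The ratio of consecutive terms of this sequence tends to $1$. By Schur's
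lemma on products of power series \cite[Theorem~2]{Ben}, it follows that
$$
g_m:=[z^m]\ C(z)/\varphi(z)\sim C_1(1)(\pi/\sqrt{6m})^r\,p(m).
$$
Choose $m_0\ge1$ such that $g_m\ge m^2$ and $g_m\ge p(m)/m^{r+1}$ for all
$m\ge m_0$.

Write $\varphi(z)R(u,z)=\sum_nB_nz^n$, and put
$\Sigma_n=\sum_{m=m_0}^ng_mB_{n-m}$. By \eqref{eq:fock}, the series
$\sum B_nz^n$ is the product of a series with nonnegative coefficients and
of $(1-uz)^{-1}$, or of $(1-z)^{-1}$ if $u=0$. Hence $B_n>0$, and
$B_{n-m}=O(B_n)$ for each fixed $m$. Logarithmic differentiation gives
$$
nB_n=\sum_{m=1}^n\varsigma_mB_{n-m},\qquad
\varsigma_m=\sum_{i|m}i\,(\ell-2+u^{m/i})\le\ell m^2 .
$$
Thus $nB_n\le O(B_n)+\ell\,\Sigma_n$, that is, $B_n=O(\Sigma_n/n)$. We
conclude that
$$
t_n=\Sigma_n+O(B_n)\sim\Sigma_n,
$$
and that
$$
R_n(u)=\sum_{m=0}^np(m)B_{n-m}\le n^{r+1}\Sigma_n+O(B_n)
=O(n^{r+1}\Sigma_n).
$$

Finally, the sequence $R_n(u)$ is nondecreasing, and
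$\log R(u,e^{-\tau})\sim K/\tau$ as $\tau\to0$. The Tauberian theorem of
Hardy and Ramanujan \cite{HR} gives $\log R_n(u)\sim2\sqrt{Kn}$, which
proves the lemma.
\end{proof}

\subsection{The odd cohomology for $\Gn$}

\begin{theorem} \label{th:main}
Let $s\in\Q^\ell$, and assume that $s_i-s_j\in\Z$ for some $i\ne j$. Put
$\eta=\ell$ if $b=\ell-1$, and $\eta=\ell-1$ if $b\le\ell-2$. Then
$$
\limsup_{n\to\infty}\frac{\log f_n}{\sqrt n}
\le\pi\sqrt{\frac{2\gamma}3}<\pi\sqrt{\frac{2\eta}3}
\le\liminf_{n\to\infty}\frac{\log\dim H^{\odd}(\CM_n)}{\sqrt n}.
$$
In particular, {\rm (COH)} and {\rm (ECOH)} are false for all sufficiently
large $n$.
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{prop:families}. For the second,
note that the summand $k(k-1)/(k+1)$ in \eqref{eq:gamma} equals $2/3$ for
$k=2$ and is at least $3/2$ for $k\ge3$. So $\gamma=\ell-\frac23$ if
$b=\ell-1$, and $\gamma\le\ell-\frac43$ if $b\le\ell-2$. In both cases
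$\gamma<\eta$.

Next we claim that
\begin{equation} \label{eq:lower}
\liminf_{n\to\infty}\frac{\log\dim H^*(\CM_n)}{\sqrt n}
\ge2\sqrt{\eta\,\zeta(2)}=\pi\sqrt{2\eta/3}.
\end{equation}
If $b\le\ell-2$, then $\ell\ge3$. The product over $\Phi_J^+$ in
Theorem~\ref{th:top} is a nonzero polynomial by \eqref{eq:dominant}, and
Lemma~\ref{lem:growth} with $u=0$ gives \eqref{eq:lower}. If $b=\ell-1$,
fix $0<u<1$. By Theorem~\ref{th:wall} and Lemmas~\ref{lem:radius} and
\ref{lem:growth}, the left-hand side of \eqref{eq:lower} is at least
$2\sqrt{(\ell-1)\zeta(2)+\Li(u)}$. Letting $u\to1$ proves the claim.

By Lemma~\ref{lem:euler} we have
$2\dim H^{\odd}(\CM_n)=\dim H^*(\CM_n)-f_n$. Since $\gamma<\eta$, the term
$f_n$ is negligible. This gives the third inequality, and the last
assertion follows from Lemma~\ref{lem:euler}.
\end{proof}

Together with the results of \cite{EG, BS} on smooth spaces, this decides
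the conjecture for $\Gn$ in large rank.

\begin{corollary}
Fix $\ell\ge2$ and a rational parameter which is nonzero on the
transpositions. If the $s_i$ are pairwise incongruent modulo $\Z$, then
Conjecture~\ref{conj} holds for $\Gn$ for all $n$. Otherwise it holds for
only finitely many $n$.
\end{corollary}

\subsection{Weyl groups and the groups $G(\ell,e,n)$}

Let $e$ divide $\ell$, and let $n\ge3$. A parameter of $G(\ell,e,n)$ is
invariant under conjugation by $\Gn$, so its extension by zero is a
parameter of $\Gn$. We call it rational if the extension is rational.

\begin{corollary} \label{cor:weyl}
In each of the following cases, $H^{\odd}(\CM_c)\neq0$ for all
sufficiently large $n$, and Conjecture~\ref{conj} is false.
\begin{enumerate}
\item[{\rm (i)}] $W$ is the Weyl group of type $B_n$, and $c$ takes the
values $1$ on the transpositions and $m$ on the sign changes, for a fixed
integer $m$. This includes equal parameters.
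\item[{\rm (ii)}] $W=G(\ell,e,n)$ with $e\ge2$, and $c$ is a fixed rational
parameter which is nonzero on the transpositions. This includes the Weyl
group of type $D_n$ with any $c\neq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $\ell=2$ and $s=(m/2,-m/2)$, so Theorem~\ref{th:main}
applies.

In (ii), the element $\alpha$ of the extended parameter is supported on
the subgroup of index $e$ in $\G$. Each value among the $s_i$ therefore
occurs at least $e$ times, and Theorem~\ref{th:main} applies to $\CM_n$.
The variety $\CM_n$ is the quotient of $\CM_c$ by the cyclic group $\Gn/W$
(cf. \cite{Bel}). So $H^{\odd}(\CM_n)$ is the invariant part of
$H^{\odd}(\CM_c)$. We conclude by Lemma~\ref{lem:euler}.
\end{proof}

\begin{remark}
For $s=0$, the variety $\M_\vartheta(n\delta)$ is the reduced Hilbert
scheme of $n$ points on the singular surface $\C^2/\G$ \cite{CGGS}. Thus,
for every $\ell\ge2$, this Hilbert scheme has odd cohomology when $n$ is
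large.
\end{remark}

\subsection{A numerical counterexample}

\begin{proposition}
Let $W=G(\ell,1,28)$ with $\ell\ge28$. Let $c$ be $1$ on the class of the
transpositions and $0$ on the other reflections. Then
$$
\dim H^{56}(\CM_c)=177677,\qquad \dim\im\Omega^c\le176246 .
$$
In particular $H^{\odd}(\CM_c)\ne0$.
\end{proposition}

\begin{proof}
Here $s=0$. By Remark~\ref{rem:zero}, $\dim H^{56}(\CM_c)$ is the
coefficient of $z^{28}$ in $\varphi(z)\prod_m(1-z^m)^{-m}$. The second
factor counts plane partitions. By the pentagonal number theorem, the
coefficient is the signed sum of the numbers of plane partitions of $28$,
$27$, $26$, $23$, $21$, $16$, $13$, $6$ and $2$:
\begin{multline*}
2483234-1632658-1068745+290783+118794\\
-11297-2485+48+3=177677 .
\end{multline*}

The multiplicities in the multiset \eqref{eq:contents} decrease weakly on
both sides of $0$. Sorting by the multiplicity $m$ of $0$, we see from
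Theorem~\ref{th:martino} that $f_{28}$ is at most the coefficient of
$z^{28}$ in
$$
\sum_{m\ge0}\frac{z^m}{(z)_m^2}
=\frac1{\varphi(z)^2}\sum_{m\ge0}(-1)^mz^{m(m+1)/2},
$$
where the equality is a classical identity (cf. \cite[Section~2.5]{St}).
This coefficient is the alternating sum of the numbers of pairs of
partitions of total size $28$, $27$, $25$, $22$, $18$, $13$, $7$ and $0$:
$$
326015-240840+129512-49010+12230-1770+110-1=176246 .
$$
The last assertion follows from Lemma~\ref{lem:euler}.
\end{proof}

\begin{remark}
Our arguments do not exclude a weaker form of (ECOH), in which
$H^*_{\C^\times}(\CM_c)$ is replaced by its quotient by the
$\hbar$-torsion. We do not know whether this quotient is always isomorphic
to ${\rm Rees}(\im\Omega^c)$.
\end{remark}

\end{document}
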